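\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\qbi}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\DeclareMathOperator{\cl}{C\ell}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{From Cohen-Lenstra moments to $p^j$-ranks by Pascal's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delaunay and Jouhet showed that the moments predicted by the Cohen-Lenstra heuristics, for class groups or for Tate-Shafarevich groups, force the predicted joint law of the $p^j$-ranks. We give a short self-contained proof which computes this law directly. The number of surjections between two finite abelian $p$-groups is a product in which each rank of the target occurs in a single factor. The ranks can therefore be fixed one after another, and the only identity needed is Pascal's rule for $q$-binomial coefficients.
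\end{abstract}

\maketitle

\section{Introduction and notation}
\noindent
The heuristics of Cohen and Lenstra \cite{CL}, and their analogue for Tate-Shafarevich groups \cite{Del}, predict both moments and probability laws for the groups in an arithmetic family. Fouvry and Kl\"uners \cite{FK} proved that, for the $p$-rank of class groups, the first prediction implies the second. Delaunay and Jouhet \cite{DJ} extended this to the joint law of the $p^j$-ranks and to Tate-Shafarevich groups. The purpose of this note is to give a simpler proof of their result.

\medskip\noindent
Throughout, $p$ is a prime, $\ell$ is a fixed positive integer and $\N=\{0,1,2,\dots\}$. For a finite abelian group $G$ we put $\rk_{p^j}(G)=\dim_{\F_p}p^{j-1}G/p^jG$. A \emph{family} is a nonempty set $\cF$ with a notion of size, such that only finitely many members have size less than any given $X$. Number fields are measured by the absolute value of the discriminant, and elliptic curves by the conductor. For $f\colon\cF\to\R$, let $M_X(f)$ be the mean of $f$ over the members of size less than $X$. We write $M(f)=c$, and call $c$ the average of $f$, if $M_X(f)\to c$ as $X\to\infty$. The probability of a property is the average of its indicator function $\one(\cdot)$.

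\medskip\noindent
We write $\la=1^{m_1}\cdots\ell^{m_\ell}$ for the partition with $m_i$ parts equal to $i$, $|\la|$ for the sum of its parts, and $\la'$ for its conjugate, so that $\la'_j=m_j+\dots+m_\ell$. We put $(\la|\mu)=\sum_i\la_i\mu_i$, and write $\mu\subseteq\la$ when $\mu_i\leq\la_i$ for every $i$. Let
$$
T_\la(G)=|G[p]|^{m_1}|G[p^2]|^{m_2}\cdots|G[p^\ell]|^{m_\ell}.
$$
If $r_j=\rk_{p^j}(G)$, then $|G[p^j]|=p^{r_1+\dots+r_j}$, and hence
\begin{equation}\label{torsion}
T_\la(G)=p^{(\la'|r)}.
\end{equation}
With the usual notation $(x;q)_k=\prod_{0\leq i<k}(1-xq^i)$ and $\qbi{n}{k}{q}=\frac{(q;q)_n}{(q;q)_k(q;q)_{n-k}}$, the predicted moments are expressed through the polynomials
\begin{equation}\label{coeff}
C_{\la,\mu}(q)=\prod_{j=1}^{\ell}q^{\mu'_{j+1}(\la'_j-\mu'_j)}\qbi{\la'_j-\mu'_{j+1}}{\la'_j-\mu'_j}{q}\qquad(\mu\subseteq\la).
\end{equation}
At $q=p$ they count the subgroups of type $\mu$ of an abelian $p$-group of type $\la$.

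\medskip\noindent
The statement for class groups is \cite[Theorem 5]{DJ}. Imaginary quadratic fields with $u=0$ and real quadratic fields with $u=1$ give \cite[Theorem 1]{DJ}.

\begin{theorem}[Delaunay--Jouhet]\label{class}
Let $u\in\N$ and let $K$ run through a family of number fields. Suppose that $T_\la(\cl(K))$ has average $\sum_{\mu\subseteq\la}C_{\la,\mu}(p)p^{-u|\mu|}$ for every $\la=1^{m_1}\cdots\ell^{m_\ell}$. Then, for all integers $\mu_1\geq\dots\geq\mu_\ell\geq\mu_{\ell+1}=0$, the equalities $\rk_{p^j}(\cl(K))=\mu_j$ $(1\leq j\leq\ell)$ hold simultaneously with probability
$$
\frac{(1/p^{u+\mu_\ell+1};1/p)_\infty}{p^{(\mu|\mu)+u|\mu|}\prod_{j=1}^{\ell}(1/p;1/p)_{\mu_j-\mu_{j+1}}}.
$$
\end{theorem}

\noindent
The statement for elliptic curves is \cite[Theorem 2]{DJ}. As in that paper, the groups $\Sha(E)[p^\infty]$ are assumed to be finite.

\begin{theorem}[Delaunay--Jouhet]\label{sha}
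Let $u\in\N$ and let $E$ run through the elliptic curves over $\Q$ of rank $u$. Suppose that $T_\la(\Sha(E))$ has average $\sum_{\mu\subseteq\la}C_{\la,\mu}(p^2)p^{-(2u-1)|\mu|}$ for every $\la=1^{m_1}\cdots\ell^{m_\ell}$. Then, for all integers $\mu_1\geq\dots\geq\mu_\ell\geq\mu_{\ell+1}=0$, the equalities $\rk_{p^j}(\Sha(E))=2\mu_j$ $(1\leq j\leq\ell)$ hold simultaneously with probability
$$
\frac{(1/p^{2u+2\mu_\ell+1};1/p^2)_\infty}{p^{2(\mu|\mu)+(2u-1)|\mu|}\prod_{j=1}^{\ell}(1/p^2;1/p^2)_{\mu_j-\mu_{j+1}}}.
$$
\end{theorem}

\noindent
Two approaches to such results are known. The first shows that at most one law has the given moments, and must be completed by computing the moments of the expected law. In \cite{DJ}, a compactness argument reduces the problem to uniqueness, uniqueness comes from the growth and zeros of entire functions, and the moments are taken from \cite{DJ2}. Wood \cite[Theorems 8.2 and 8.3]{Wood} also uses entire functions. Ellenberg, Venkatesh and Westerland \cite[Lemma 8.2 and Proposition 8.3]{EVW} use a contraction argument, for odd $p$. Sawin \cite{Saw} combines alternating $q$-binomial inequalities, whose coefficients go back to Heath-Brown, with a count of group extensions.

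The second approach inverts the moments. Sawin and Wood \cite[Theorem 1.6]{SW} do so with the M\"obius function of a category. They also justify the passage to the limit, after which a sum over groups remains to be evaluated. Van Peski \cite{VP} derives their inversion formula for abelian groups, without the limit statement, from Macdonald polynomials.

\medskip\noindent
Our proof belongs to the second approach. The factorization \eqref{factor} below splits the problem into $\ell$ problems in one variable, and each of them is solved by the two-term recurrence \eqref{pascal}. Every use of the recurrence produces one factor of the infinite product in the answer, and the same recurrence controls the passage to the limit. So we need no compactness, entire functions, extension counts, M\"obius functions or symmetric functions, and the law need not be known beforehand.

\medskip\noindent
{\bf Remarks.}\\
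1- Both theorems are cases of Theorem~\ref{general}, which has two real parameters $q>1$ and $t>0$. Its proof uses no result from the literature.\smallskip\\
2- The results of \cite{Wood, Saw, SW, VP} apply to much more general moments. The simplification offered here concerns moments of Cohen-Lenstra type. The ideas it shares with earlier work are listed in Section~\ref{origin}.

\section{An auxiliary tool in one variable}
\noindent
In this section and the next, we fix a family $\cF$ and real numbers $q>1$ and $t>0$. Put $\eta_k=(1/q;1/q)_k>0$ for $k\in\N\cup\{\infty\}$. For $b,s\in\N$ and $k\in\N\cup\{\infty\}$, define
$$
B_{b,k}(s)=q^{bs}\,\frac{\eta_{k-b}}{\eta_{s-b}\,\eta_{k-s}}\quad\text{if } b\leq s\leq k,\qquad B_{b,k}(s)=0\quad\text{otherwise}.
$$
Thus $B_{b,k}$ is a nonnegative weight carried by the interval $[b,k]$. Pascal's rule shortens this interval:
\begin{equation}\label{pascal}
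B_{b,k-1}=B_{b,k}-q^{-k}B_{b+1,k}\qquad(b<k<\infty).
\end{equation}
Indeed, all three terms vanish outside $[b,k]$. For $b\leq s\leq k$, division by $B_{b,k}(s)/(1-q^{b-k})$ turns \eqref{pascal} into $1-q^{s-k}=(1-q^{b-k})-q^{s-k}(1-q^{b-s})$.

\begin{lemma}\label{tool}
Let $n\in\N$ and $m\in\N\cup\{\infty\}$ with $n\leq m$. Let $\rho\colon\cF\to\N$, $\phi\colon\cF\to[0,\infty)$ and $c\in\R$. If $M(\phi\,B_{b,m}(\rho))=c\,t^b$ for every integer $b$ with $n\leq b\leq m$, then
$$
M\big(\phi\,B_{n,m}(\rho)\,\one(\rho=n)\big)=c\,t^n\prod_{n<i\leq m}(1-tq^{-i}).
$$
\end{lemma}

\begin{proof}
For each integer $k$ with $n\leq k\leq m$, put $\pi_k=\prod_{k<i\leq m}(1-tq^{-i})$ and
$$
\varepsilon_k=\max_{n\leq b\leq k}\ \limsup_{X\to\infty}\ \big|t^{-b}M_X(\phi\,B_{b,k}(\rho))-c\,\pi_k\big|\in[0,\infty].
$$
Since $B_{n,m}(s)\one(s=n)=B_{n,n}(s)$, we have to show that $\varepsilon_n=0$. Comparing \eqref{pascal} with $\pi_{k-1}=\pi_k-tq^{-k}\pi_k$, we get $\varepsilon_{k-1}\leq(1+tq^{-k})\varepsilon_k$ for $k>n$. Hence
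\begin{equation}\label{error}
\varepsilon_n\leq\varepsilon_k\prod_{i\geq1}(1+tq^{-i}),
\end{equation}
where the product converges. If $m$ is finite, then $\varepsilon_m=0$ by hypothesis and we are done.

Suppose that $m=\infty$. As $k\to\infty$, the weight $B_{b,k}$ tends pointwise to $B_{b,\infty}$, and it is nondecreasing in $k$ by \eqref{pascal}. Summing \eqref{pascal} therefore gives, for $b\leq k$,
$$
0\leq B_{b,\infty}-B_{b,k}=\sum_{i>k}q^{-i}B_{b+1,i}\leq\frac{q^{-k}}{q-1}\,B_{b+1,\infty}.
$$
Evaluate at $\rho$, multiply by $t^{-b}\phi\geq0$ and apply $M_X$. The hypothesis for $b$ and $b+1$ yields
$$
\varepsilon_k\leq|c|\Big(|1-\pi_k|+\frac{tq^{-k}}{q-1}\Big).
$$
This tends to $0$ as $k\to\infty$, so $\varepsilon_n=0$ by \eqref{error}.
\end{proof}

\section{Class groups of number fields}
\noindent
Theorem~\ref{class} will follow from a statement about partitions. Let $\cP$ be the set of integer sequences $a=(a_1\geq\dots\geq a_\ell\geq0)$. For every $a\in\cP$ we set $a_0=\infty$, $a_{\ell+1}=0$ and $w(a)=\prod_{j=1}^\ell\eta_{a_j-a_{j+1}}$.

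\begin{theorem}\label{general}
Let $r\colon\cF\to\cP$ satisfy $M(q^{(\la'|r)})=\sum_{\mu\subseteq\la}C_{\la,\mu}(q)\,t^{|\mu|}$ for every $\la=1^{m_1}\cdots\ell^{m_\ell}$. Then, for every $a\in\cP$,
$$
M\big(\one(r=a)\big)=\frac{t^{|a|}}{q^{(a|a)}\,w(a)}\prod_{i>a_\ell}(1-tq^{-i}).
$$
\end{theorem}

\noindent
For $a,r\in\cP$, define
$$
S_a(r)=q^{(a|r)}\prod_{j=1}^{\ell}\ \prod_{a_{j+1}\leq i<a_j}(1-q^{i-r_j}).
$$
When $q=p$, this is the number of surjections from the group of type $r'$ onto the group of type $a'$, but we will only use the formula. We read it in two ways: first collecting the factors which contain $r_j$, then those which contain $a_j$.

\begin{proposition}\label{two}
For all $a,r\in\cP$ and $\la=1^{m_1}\cdots\ell^{m_\ell}$, we have
\begin{align}
q^{(\la'|r)}&=\sum_{\mu\subseteq\la}C_{\la,\mu}(q)\,S_{\mu'}(r),\label{expand}\\
S_a(r)&=w(r)\prod_{j=1}^{\ell}B_{a_j,r_{j-1}}(r_j).\label{factor}
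\end{align}
\end{proposition}

\begin{proof}
Let $P_k(z)=\prod_{0\leq i<k}(z-q^i)$. From $zP_k=P_{k+1}+q^kP_k$ and Pascal's rule $\qbi{N+1}{k}{q}=\qbi{N}{k-1}{q}+q^k\qbi{N}{k}{q}$, induction on $N$ gives the classical expansion $z^N=\sum_{k=0}^N\qbi{N}{k}{q}P_k(z)$. For $0\leq b\leq n$, take $z=q^{s-b}$, $N=n-b$, $k=h-b$, and multiply by $q^{b(s+n-b)}$:
$$
q^{ns}=\sum_{h=b}^{n}q^{b(n-h)}\qbi{n-b}{n-h}{q}\cdot q^{hs}\prod_{b\leq i<h}(1-q^{i-s}).
$$
Use this to expand the factors $q^{\la'_jr_j}$ of $q^{(\la'|r)}$ in the order $j=\ell,\dots,1$. At step $j$, take $b=\mu'_{j+1}$ (with $\mu'_{\ell+1}=0$) and call the summation index $\mu'_j$. This is allowed because $\mu'_{j+1}\leq\la'_{j+1}\leq\la'_j$. In view of \eqref{coeff}, the result is \eqref{expand}.

We turn to \eqref{factor}. If $a\not\subseteq r$, let $j$ be the largest index with $r_j<a_j$. Then $a_{j+1}\leq r_{j+1}\leq r_j<a_j$, and both sides vanish. If $a\subseteq r$, the two sides are
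$$
q^{(a|r)}\prod_{j=1}^\ell\frac{\eta_{r_j-a_{j+1}}}{\eta_{r_j-a_j}}
\qquad\text{and}\qquad
q^{(a|r)}\prod_{j=1}^\ell\frac{\eta_{r_{j-1}-a_j}}{\eta_{r_j-a_j}}\cdot\frac{\eta_{r_j-r_{j+1}}}{\eta_{r_{j-1}-r_j}}.
$$
They agree, since $\prod_j\eta_{r_j-a_{j+1}}/\eta_{r_{j-1}-a_j}$ and $\prod_j\eta_{r_j-r_{j+1}}/\eta_{r_{j-1}-r_j}$ both telescope to $\eta_{r_\ell}/\eta_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
We show by induction on $j=0,1,\dots,\ell$ that
\begin{equation}\tag{$\mathcal H_j$}
M\big(S_a(r)\,\one(r_1=a_1,\dots,r_j=a_j)\big)=t^{|a|}\prod_{i>a_j}(1-tq^{-i})\quad\text{for all }a\in\cP.
\end{equation}
Since $a_0=\infty$, the assertion $(\mathcal H_0)$ says that $M(S_{\la'}(r))=t^{|\la|}$ for all $\la$. It follows from the hypothesis and \eqref{expand} by induction on $|\la|$, because $C_{\la,\la}(q)=1$.

Assume $(\mathcal H_{j-1})$ and fix $a\in\cP$. Put $n=a_j$, $m=a_{j-1}$ and
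$$
\phi=\one(r_1=a_1,\dots,r_{j-1}=a_{j-1})\;w(r)\prod_{i\neq j}B_{a_i,r_{i-1}}(r_i).
$$
This function is nonnegative and does not involve $a_j$, and $r_{j-1}=m$ wherever $\phi\neq0$. Replacing $a_j$ by an integer $b$ with $n\leq b\leq m$ gives another element of $\cP$. By \eqref{factor}, the assertion $(\mathcal H_{j-1})$ for this element reads
$$
M\big(\phi\,B_{b,m}(r_j)\big)=c\,t^b,\qquad\text{where } c=t^{|a|-n}\prod_{i>m}(1-tq^{-i}).
$$
So Lemma~\ref{tool} applies with $\rho=r_j$. By \eqref{factor} again, its conclusion is $(\mathcal H_j)$ for $a$.

The theorem is $(\mathcal H_\ell)$ divided by $S_a(a)=q^{(a|a)}w(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
By \eqref{torsion}, Theorem~\ref{general} applies with $r_j=\rk_{p^j}(\cl(K))$, $q=p$ and $t=p^{-u}$. Take $a=\mu$ and note that $\prod_{i>\mu_\ell}(1-p^{-u-i})=(1/p^{u+\mu_\ell+1};1/p)_\infty$.
\end{proof}

\section{Tate-Shafarevich groups of elliptic curves}
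\noindent
Only the values of the parameters change.

\begin{proof}[Proof of Theorem~\ref{sha}]
The finite group $\Sha(E)[p^\infty]$ carries the Cassels-Tate pairing, which is alternating and nondegenerate, so its $p^j$-ranks are even. Write them as $2r_j$. By \eqref{torsion} we have $T_\la(\Sha(E))=(p^2)^{(\la'|r)}$, so Theorem~\ref{general} applies with $q=p^2$ and $t=p^{1-2u}$. Take $a=\mu$ and note that $\prod_{i>\mu_\ell}(1-p^{1-2u-2i})=(1/p^{2u+2\mu_\ell+1};1/p^2)_\infty$.
\end{proof}

\section{Remark on the origin of the ingredients}\label{origin}
\noindent
The product formula for $S_a(r)$ is classical, and \eqref{expand} is the standard passage from homomorphisms to surjections (see \cite{FK} for $\ell=1$, and \cite[Section 3.3]{CKLPW}). For $q=p$, the ratio $B_{0,k}(s)/B_{0,\infty}(s)$ is the probability that $k$ random elements generate a finite abelian $p$-group of rank $s$. Our cut-off at $k$ is thus the one already used by Cohen and Lenstra \cite[Proposition 3.1]{CL}. Iterating \eqref{pascal} amounts to $q$-binomial inversion, which also underlies \cite{Saw} and the formulas of \cite{SW, VP}.

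\medskip\noindent
Treating a group one layer at a time is also a known idea. It is used for moment problems in \cite{BW} and \cite{SW}, and it appears in the description of the successive ranks as a Markov chain (see \cite[Section 2]{FuK}). The closest argument we know is that of Sawin \cite{Saw}. He first passes to the largest semisimple quotient of the kernel of a surjection, whose moments he obtains by summing over extensions, and then applies a one-variable lemma to one simple factor at a time. The induction on $(\mathcal H_j)$ has the same shape as this last step.

\medskip\noindent
Two points are, to our knowledge, new. The form \eqref{factor} lets this induction run on the $p^j$-ranks themselves, so that kernels and extensions never enter. The proof of Lemma~\ref{tool} obtains both the existence and the value of the limit from a single recurrence between nonnegative weights, so that no alternating series has to be bounded or summed.

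\begin{thebibliography}{CKLPW15}

\bibitem[BW17]{BW}
N.~Boston and M.~M. Wood, \emph{Non-abelian Cohen-Lenstra heuristics over function fields}, Compos. Math. \textbf{153} (2017), 1372--1390.

\bibitem[CKLPW15]{CKLPW}
J.~Clancy, N.~Kaplan, T.~Leake, S.~Payne and M.~M. Wood, \emph{On a Cohen-Lenstra heuristic for Jacobians of random graphs}, J. Algebraic Combin. \textbf{42} (2015), 701--723.

\bibitem[CL84]{CL}
H.~Cohen and H.~W. Lenstra, Jr., \emph{Heuristics on class groups of number fields}, Number theory (Noordwijkerhout, 1983), Lecture Notes in Math. 1068, Springer, 1984, 33--62.

\bibitem[Del01]{Del}
C.~Delaunay, \emph{Heuristics on Tate-Shafarevitch groups of elliptic curves defined over $\Q$}, Experiment. Math. \textbf{10} (2001), 191--196.

\bibitem[DJ14a]{DJ}
C.~Delaunay and F.~Jouhet, \emph{The Cohen-Lenstra heuristics, moments and $p^j$-ranks of some groups}, Acta Arith. \textbf{164} (2014), 245--263. Theorem numbers refer to arXiv:1303.7337.

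\bibitem[DJ14b]{DJ2}
C.~Delaunay and F.~Jouhet, \emph{$p^\ell$-torsion points in finite abelian groups and combinatorial identities}, Adv. Math. \textbf{258} (2014), 13--45.

\bibitem[EVW16]{EVW}
J.~S. Ellenberg, A.~Venkatesh and C.~Westerland, \emph{Homological stability for Hurwitz spaces and the Cohen-Lenstra conjecture over function fields}, Ann. of Math. (2) \textbf{183} (2016), 729--786.

\bibitem[FK06]{FK}
\'E.~Fouvry and J.~Kl\"uners, \emph{Cohen-Lenstra heuristics of quadratic number fields}, Algorithmic number theory, Lecture Notes in Comput. Sci. 4076, Springer, 2006, 40--55.

\bibitem[FuK19]{FuK}
J.~Fulman and N.~Kaplan, \emph{Random partitions and Cohen-Lenstra heuristics}, Ann. Comb. \textbf{23} (2019), 295--315.

\bibitem[Saw20]{Saw}
W.~Sawin, \emph{Identifying measures on non-abelian groups and modules by their moments via reduction to a local problem}, arXiv:2006.04934.

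\bibitem[SW22]{SW}
W.~Sawin and M.~M. Wood, \emph{The moment problem for random objects in a category}, arXiv:2210.06279.

\bibitem[VP24]{VP}
R.~Van Peski, \emph{Symmetric functions and the explicit moment problem for abelian groups}, arXiv:2402.16625.

\bibitem[Woo17]{Wood}
M.~M. Wood, \emph{The distribution of sandpile groups of random graphs}, J. Amer. Math. Soc. \textbf{30} (2017), 915--958.

\end{thebibliography}

\end{document}
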